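\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[totalwidth=160mm, totalheight=247mm]{geometry}
\usepackage{enumitem}
\setlist{noitemsep}
\setlist[enumerate]{label=(\arabic*)}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Main}{\mathsf{Main}}
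\newcommand{\Fil}{\mathsf{Fil}}
\newcommand{\Gate}{\mathsf{Gate}}
\newcommand{\Seal}{\mathsf{Seal}}
\newcommand{\Inc}{\mathsf{Inc}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\Neg}{\mathsf{Neg}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Top}{\mathsf{Top}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Jump}{Jump}
\DeclareTextFontCommand{\tdef}{\itshape\bfseries}

\title{\textbf{Rauzy fractals with prescribed connected components}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm decides whether the Rauzy fractal of a $3$-letter
irreducible unimodular Pisot substitution is connected.
More generally, we determine all the spaces of connected components of Rauzy fractals:
they are the computable Stone spaces, and each of them is obtained, effectively,
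from a $3$-letter irreducible substitution with pure discrete spectrum.
The construction draws a counting device inside the fractal,
by routing paths in a lattice and exchanging adjacent letters.
\end{abstract}

\section{Introduction}

Since Rauzy's work on the Tribonacci substitution~\cite{Rau82},
unimodular Pisot substitutions have been studied through a compact set, the \emph{Rauzy fractal},
which is a union of self-affine \emph{subtiles}, one for each letter~\cite{AI01,SW02}.
These sets serve as windows of model sets, as central tiles of numeration systems
and as bases of Markov partitions, and their topology is the subject of the
memoir of Siegel and Thuswaldner~\cite{ST09}.

The first topological question is connectedness.
On two letters, the fractal and its subtiles are intervals exactly when the substitution
is an automorphism of the free group~\cite{BEIR07}.
On more letters there are sufficient conditions~\cite{Can03}
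and results for families, such as the products of Arnoux--Rauzy substitutions~\cite{BJS14}.
A criterion going back to Hata~\cite{Hat85,LAT04}
gives an algorithm that decides whether \emph{all} the subtiles are connected~\cite{ST09}.
It does not apply to the fractal itself when some subtile is disconnected.
For disconnected fractals, Baake, Gorodetski and Maz\'a\v{c}
describe the two-letter case in terms of Cantorvals
and observe that more phenomena are possible on larger alphabets~\cite{BGM24}.

One can also ask which values a topological invariant takes.
Jolivet, Loridant and Luo~\cite{JLL14} realized each free group of finite rank
as the fundamental group of a planar Rauzy fractal on four letters,
and showed that no other countable group occurs in the locally connected planar case.
Their method is to isolate small pieces of the fractal and to move them by modifying the substitution.
It is the starting point of the present work.

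In this article we solve the realization problem for the space of connected components.
This space is always a computable Stone space (Proposition~\ref{prop:upper}),
and we prove that \emph{every computable Stone space occurs for an irreducible substitution on three letters}
(Theorem~\ref{theo:main}). Examples are the finite spaces, the Cantor set and all computable successor ordinals.
The construction is effective, so \emph{connectedness of planar Rauzy fractals is undecidable}
(Theorem~\ref{theo:undec}).
Thus the two-letter criterion has no effective counterpart on three letters,
even among substitutions with pure discrete spectrum.
We also obtain connected Rauzy fractals that are not locally connected.

The closest undecidability results that we know are those of Dube~\cite{Dub93}
and of Jolivet and Kari~\cite{JK14}, on intersections and interiors of self-affine sets.
They use maps with different linear parts, which move the heads of a multi-tape automaton at different speeds.
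For Rauzy fractals there is only one linear part, and intersections of subtiles are decidable~\cite{ST09}.
Two further constraints shape our proof.
In the plane, wires cannot cross. On three letters, there are only three shapes,
so a small copy of one useful part of a subtile always comes with copies of all the other parts.

\paragraph{Outline}
Section~\ref{sect:prelim} contains the necessary condition
and encodes a Stone space by the solutions of an equation $f(w)=g(w)$ between matrix products.
The realization, completed in Section~\ref{sect:main}, has four steps.
\begin{itemize}
\item[(a)] Design finitely many \emph{gadgets}. Each is a thin bundle of wires,
and each wire is a chain of smaller gadgets placed along a lattice path (Section~\ref{sect:routes}).
\item[(b)] Exchange adjacent letters in long words, so that the first two subtiles
contain all the gadgets (Section~\ref{sect:exch}).
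\item[(c)] Use copies of the third subtile as a net that catches all the unwanted parts
(Lemmas~\ref{lemm:cross} and~\ref{lemm:const}).
\item[(d)] Each word $w$ now corresponds to a channel in the complement of the fractal.
It descends $f(w)$ levels of the hierarchy and then has to climb $g(w)$ levels.
It separates the fractal if and only if $f(w)=g(w)$ (Propositions~\ref{prop:jump} and~\ref{prop:channel}).
\end{itemize}

\section{Preliminaries}
\label{sect:prelim}

\subsection{Substitutions and Rauzy fractals}

A substitution $\sigma$ is \tdef{primitive unimodular Pisot} if its incidence matrix is primitive,
has determinant $\pm1$, and has a Pisot number $\beta$ as dominant eigenvalue.
It is \tdef{irreducible} if the degree of $\beta$ is the number of letters.
Let $\mathbf P$ be the Abelianization map, let $\pi$ be the projection given by the left eigenvectors
of the other conjugates of $\beta$, and let $h$ be the diagonal contraction given by these conjugates.
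The \tdef{subtiles} are the unique nonempty compact sets such that
\begin{equation}
\label{eq:gifs}
\mcT(i)=\bigcup_{j}\ \bigcup_{\sigma(j)=p\,i\,s}\bigl(h\mcT(j)+\pi\mathbf P(p)\bigr),
\end{equation}
and the \tdef{Rauzy fractal} is $\mcT=\bigcup_i\mcT(i)$; see~\cite{SW02,EIR06,JLL14}.
Iterating~\eqref{eq:gifs} $n$ times expresses $\mcT(i)$ as a finite union of translates of the sets $h^n\mcT(j)$,
which we call \tdef{tiles of level $n$} and of type $j$.

We use the following theorem of Barge~\cite[Theorem~3.13]{Bar16}:
if a primitive non-periodic Pisot substitution is injective on initial letters and constant on final letters,
then its tiling flow has pure discrete spectrum.
In the irreducible case the same then holds for its subshift~\cite{CS03}.

\subsection{Component spaces of Rauzy fractals are computable}

The \tdef{component space} of a compact metric space is the set of its connected components,
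with the quotient topology. It is the Stone space of the Boolean algebra of clopen subsets.
A \tdef{coloring} is a continuous function to $\bbZ/2\bbZ$, that is, the indicator function of a clopen set.

\begin{defi}
A \tdef{computable Stone space} is a space homeomorphic to the set $[\Theta]$ of infinite paths
of a nonempty decidable tree $\Theta\subset\{0,1\}^\star$ without leaves.
\end{defi}

These are the Stone spaces of the nontrivial computable Boolean algebras.
The next statement is an instance of a known fact on computably compact spaces~\cite{HMN20,HKS20}.

\begin{prop}
\label{prop:upper}
The component space of the Rauzy fractal of a primitive unimodular Pisot substitution is a computable Stone space.
\end{prop}

\begin{proof}
A subset of $\mcT$ is clopen if and only if, for some $n$, it is a union of tiles of level $n$
that is disjoint from the union of the other tiles of level $n$.
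Tiles can be approximated effectively in the Hausdorff metric,
so we can enumerate all such families of tiles. This gives a list $V_1,V_2,\ldots$ of the clopen sets.
Emptiness of a Boolean combination of the $V_m$ is decided by passing to a common level.
Let $\Theta$ consist of the words $b_1\cdots b_m$ for which some point has the indicator values
$b_1,\ldots,b_m$ on $V_1,\ldots,V_m$. Then $[\Theta]$ is the component space.
\end{proof}

\subsection{Trees and matrix products}

The next lemma combines three classical ideas: interval algebras,
words that record computations~\cite{Har67}, and the encoding of words by matrices~\cite{Pat70}.

\begin{lemm}
\label{lemm:code}
From a program deciding $\Theta$ one can compute an integer $k\geq2$, square matrices $A_1,\ldots,A_{k-1}$,
rows $\mathbf f,\mathbf g$ and a column $\mathbf c$, all with nonnegative integer entries, with the following property.
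For $w=w_1\cdots w_n\in\{1,\ldots,k-1\}^\star$ put
\[
f(w)=\mathbf fA_{w_1}\cdots A_{w_n}\mathbf c,\qquad g(w)=\mathbf gA_{w_1}\cdots A_{w_n}\mathbf c .
\]
Order $\mcZ=\{w:f(w)=g(w)\}$ by the lexicographic order of the words $wk$.
Then the clopen algebra of $[\Theta]$ is generated by a strictly decreasing family,
indexed by $\mcZ$, of nonempty proper subsets.
\end{lemm}

\begin{proof}
Call $u$ branching if $u0,u1\in\Theta$. Order the branching nodes by the lexicographic order
of the words $u{\dashv}$, where $0<{\dashv}<1$.
The sets of paths that are lexicographically at least $u1000\cdots$, for $u$ branching,
are clopen, nonempty, proper and strictly decreasing in $u$.
They separate points, so they generate the clopen algebra.

Take a deterministic Turing machine that accepts the branching nodes and runs forever on other inputs.
Write its configurations as words ending with $\dashv$, the initial ones being $q_0u{\dashv}$,
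and let $C^+$ be the successor of $C$.
Call a word well formed if it is $C_0|C_1|\cdots|C_{n-1}\|C_n$,
where $C_0$ is initial and $C_n$ is the only accepting configuration. This is a regular condition.
There are two deterministic finite transducers, with final outputs, that send such a word to
$C_1|\cdots|C_n|$ and to $C_0^+|\cdots|C_{n-1}^+|$,
and whose outputs on any other word end with different letters.
Their outputs agree on exactly one word for each branching node $u$, and this word begins with $q_0u{\dashv}$.
Number the input letters from $1$ to $k-1$, respecting $0<{\dashv}<1$.
The two orders then correspond.

Finally, read the output letters as nonzero digits in some base, and let $f(w)$ and $g(w)$ be the two output numbers.
Reserve two coordinates for each state of each transducer, and store the pair (number written so far, $1$)
at the current state. Reading a letter and writing the final output are linear maps with nonnegative integer coefficients.
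\end{proof}

We fix these data until Section~\ref{sect:main}.
An \tdef{input} is a word over $\{1,\ldots,k-1\}$, and an \tdef{address} is a word over $\{1,\ldots,k\}$.

\subsection{A cubic lattice}

Embed $\bbK=\bbQ(\cos\frac{2\pi}{7})$ as a dense subset of $\bbR^3$ by its three real embeddings.
We call the coordinates $x,y,t$ \tdef{abscissa}, \tdef{height} and \tdef{time}, and we put $\pi(z)=(x(z),y(z))$.
Distances are taken in the maximum norm. Rectangles and boxes are parallel to the axes.
Fix $e_1,e_2,e_3\in\bbK$ within $10^{-3}$ of
\[
(1,1,1),\qquad(0,-2,1),\qquad(-1,1,1),
\]
let $\Lambda$ be the lattice that they generate, and put $y_i=y(e_i)$ and $Y=-y_2$.
A \tdef{unit} is the multiplication by a totally positive unit of $\bbK$ that preserves $\Lambda$.
It is a positive diagonal matrix of determinant~$1$. We have:
\begin{enumerate}[label=(L\arabic*)]
\item No nonzero vector of $\Lambda$ has a zero coordinate,
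and no plane spanned by vectors of $\Lambda$ contains a coordinate axis.
(Such a plane has an equation $\operatorname{Tr}(\xi z)=0$ with $\xi\in\bbK\setminus\{0\}$.)
\item There is $c_0$ such that every positive diagonal matrix of determinant $1$
agrees with some unit up to a factor $c_0$ in each entry. (This is Dirichlet's unit theorem.)
\item Every box of large enough volume meets $\Lambda$. (By (L2), a unit makes it nearly a cube.)
\end{enumerate}

We read a word over $\{1,2,3\}$ as a path with steps $e_1,e_2,e_3$,
and write $(z,i)$ for the edge from $z$ to $z+e_i$.
Let $M=\diag(\lambda,\mu,\beta)$ be a unit with $\lambda,\mu<1$.
Suppose that each $\sigma(j)$ is a path from $0$ to $Me_j$ that uses all three letters.
Then $\sigma$ is a primitive irreducible unimodular Pisot substitution,
$h=\diag(\lambda,\mu)$, and~\eqref{eq:gifs} becomes
\begin{equation}
\label{eq:pix}
\mcT(i)=\bigcup_j\ \bigcup_{(Mp,\,i)\text{ edge of }\sigma(j)}h\bigl(\mcT(j)+\pi p\bigr).
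\end{equation}

Call $s\in(\bbQ+\sqrt2)\times(\bbQ+\sqrt3)$ \tdef{generic}.
Then $\{s\}\times\bbR$ meets no edge of the cubical grid of the basis $(e_i)$.
The three coordinates of $(0,0,1)$ in this basis are close to $1/3$.
So, by taking integer parts of coordinates along $\{s\}\times\bbR$,
we get a bi-infinite path, the \tdef{line} $P_s$.
It contains the edge $(z,i)$ if and only if $\pi z\in s+W(i)$, where
\[
W(i)=-\pi\bigl(e_i+(0,1)e_j+(0,1)e_l\bigr),\qquad\{i,j,l\}=\{1,2,3\}.
\]
These open parallelograms lie in $[-3,3]^2$.
The suprema of their heights are $Y-y_1$, $Y$ and $Y-y_3$.
For $\{i,l\}=\{1,3\}$ put
\[
W_{2i}=-\pi\bigl(e_2+(\tfrac23,1)e_i+(0,\tfrac13)e_l\bigr)\subset W(2).
\]
If $\pi z\in s+W_{2i}$, then $P_s$ reads $2i$ from $z$.
The set $W_{2i}$ has points at all heights within $1/4$ of $Y-y_i$.

\section{Routes}
\label{sect:routes}

Gadgets will be indexed by a finite set $Q$ of names.
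The \tdef{special} names are $\Main$, $\Fil$, $\Gate$, $\Seal$, $\Inc$, $\Dec$,
and $\Pos_i,\Neg_i$ for each row index $i$ of the matrices $A_j$.
For a row $\mathbf u=(u_1,u_2,\ldots)$ write $\Pos^{\mathbf u}=\Pos_1^{u_1}\Pos_2^{u_2}\cdots$, and similarly $\Neg^{\mathbf u}$.
We define morphisms $\theta_1,\ldots,\theta_k$ on words of special names by the table
\[
\begin{array}{c|cccccc}
q&\Fil&\Gate,\ \Seal&\Pos_i&\Neg_i&\Inc&\Dec\\\hline
\theta_j(q),\ j<k&\Fil&\Seal&\Pos^{\text{row $i$ of }A_j}&\Neg^{\text{row $i$ of }A_j}&\text{empty}&\text{empty}\\
\theta_k(q)&\Gate&\Seal&\Inc^{\mathbf c_i}&\Dec^{\mathbf c_i}&\Inc&\Dec
\end{array}
\]
and by $\theta_j(\Main)=\theta_j(\Fil\,\Pos^{\mathbf f}\,\Neg^{\mathbf g}\,\Fil)$.
For an address $u=j_1\cdots j_n$ put $\theta_u=\theta_{j_n}\circ\cdots\circ\theta_{j_1}$.
If $w$ is a nonempty input, then $\theta_w(\Main)$ contains $\Fil$ and contains neither $\Inc$ nor $\Dec$.
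For every input $w$,
\begin{equation}
\label{eq:words}
\theta_{wk}(\Main)=\Gate\,\Inc^{f(w)}\Dec^{g(w)}\Gate,\qquad
\theta_{wk^n}(\Main)=\Seal\,\Inc^{f(w)}\Dec^{g(w)}\Seal\quad(n\geq2).
\end{equation}
At every other nonempty address, $\theta_u(\Main)=\Seal\,\Seal$.
In no word $\theta_u(q)$ does a $\Dec$ precede an $\Inc$.

The other names are two adapters $\In,\Out$ and some \tdef{plain} names, one of which is called $\Top$.
Plain names only serve to steer the wires.
Each name has a left and a right \tdef{type}:
$(0,0)$ for plain names, $(0,1)$ for $\In$, $(1,1)$ for special names, and $(1,0)$ for $\Out$.
Let $\omega(q,j)$ be empty if $q$ is not special, and let $\omega(q,j)=\In\,\theta_j(q)\,\Out$ otherwise, except that
\[
\omega(\Inc,k)=\In\,\Inc\,\Out\,\Top^{100},\qquad\omega(\Dec,k)=\Top^{100}\,\In\,\Dec\,\Out.
\]
Each name $q$ will have a \tdef{step} $v_q\in\Lambda$.
A word over $Q$ is then a path in $\Lambda$, with edges $(p,q)$ from $p$ to $p+v_q$.
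Different gadgets will have to use different small tiles, even near a common endpoint.
This is the purpose of (R3) and (R4) below, and the reason for having two types.

\begin{prop}
\label{prop:routes}
One can choose the set of plain names and constants $n_0\geq1$ and $\kappa,\gamma\in(0,\frac1{100})$ so that the following holds.
For arbitrarily large $R$ there are
\begin{itemize}
\item primitive vectors $v_q\in\Lambda$ with $R<x(v_q)<2R$ and $|t(v_q)|\leq\frac1{10}$,
where $\max_q|y(v_q)|\to0$ as $R\to\infty$,
\item intervals $I_q\subset[-\frac1{10},\frac1{10}]$ at mutual distances at least $10\gamma$, and a constant $C_1$,
\end{itemize}
such that, for all $q\in Q$, $1\leq j\leq k$ and $z\in\Lambda$ with
\[
x(z)\geq C_1,\qquad|t(z)|\leq\gamma,\qquad|y(z)|/x(z)\leq\kappa\,|y(v_q)|/x(v_q),
\]
there is a path from $0$ to $z$, called a \tdef{$(q,j)$-route}, with these properties.
\begin{enumerate}[label=\textup{(R\arabic*)}]
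\item Its word is a \tdef{head}, a plain word, $\omega(q,j)$, a plain word and a \tdef{tail}.
The head and the tail have at most $n_0$ letters, and are made of plain names and of blocks $\In\,\Out$.
\item Its vertices have times in $[-\frac1{10},\frac1{10}]$ and are within $C_1$ of the segment $[0,z]$.
Those of $\omega(q,j)$ are within $C_1$ of $z/2$.
\item The edges outside the head and the tail start at times in $I_q$.
\item If $q\neq q'$ have the same left type, no edge of the head of a route for $q$ is an edge of a route for $q'$.
If they have the same right type, the same holds for tails, once the routes are translated to end at the same point.
\end{enumerate}
\end{prop}

\begin{proof}
We first work at a fixed scale, and rescale by a unit at the end.

\emph{Steps.}
By (L1), one of the planes $\pm e_1+\bbR e_2+\bbR e_3$ meets the positive $x$-axis, at a point $(3R_0/2,0,0)$.
Its lattice points are primitive and pairwise non-proportional.
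Consider the strip $R_0<x<2R_0$ in this plane.
Since $x(e_2)/x(e_3)$ is irrational, the strip contains a basis of $\Lambda$,
and every substrip contains lattice points arbitrarily far in both directions.
Along them $t\to\pm\infty$, by (L1).
We can therefore choose distinct steps in the strip as follows.
The plain steps generate $\Lambda$ and surround $(3R_0/2,0,0)$.
Half of them have positive time and half have negative time,
and each half has more elements than there are special names.
The steps of $\In$ and $\Out$ have larger times than all the plain steps.

Every long enough lattice vector in a narrow enough cone around the positive $x$-axis is a sum of plain steps.
Indeed, write it as a real combination with large positive coefficients and round them down.
The remainder is bounded, so it is an integer combination with bounded coefficients.
Now let $[p,p']$ be a long segment between lattice points, with direction close to the $x$-axis.
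Cut it into pieces of large but bounded length, and round the division points to $\Lambda$.
In the middle piece, subtract the displacement of $\omega(q,j)$.
This gives a path from $p$ to $p'$ whose word is $\omega(q,j)$ between two plain words.
It stays within a constant $B$ of the segment, and $\omega(q,j)$ stays within $B$ of the midpoint.
We take $B\geq1$ and $B\geq2\max_q\|v_q\|$.

\emph{Heads and tails.}
A block is a plain name or the word $\In\,\Out$. Let $v_b$ be the displacement of the block $b$, and write $\bar z=(y(z),t(z))$.
The $v_b$ are pairwise non-proportional, hence so are the $\bar v_b$, by (L1).
Fix an involution $b\mapsto b^*$ of the plain names that reverses the sign of time,
and a plain name $b_0$ of negative time. Define blocks $\varphi(q),\psi(q)$ by
\[
(\varphi,\psi)(b)=(b,b^*)\ \text{ for plain }b,\qquad
(\varphi,\psi)(\In)=(\In\,\Out,\,b_0),\qquad(\varphi,\psi)(\Out)=(b_0,\,\In\,\Out),
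\]
and $(\varphi,\psi)(q)=(b_q,b_q^*)$ for special $q$, where the $b_q\neq b_0^*$ are distinct plain names of positive time.
Then $\varphi$ is injective on the names of a given left type, $\psi$ is injective on those of a given right type,
and $\varphi(q)$ and $\psi(q)$ have times of opposite signs.

Choose numbers $t_q$ of the sign of $t(v_{\varphi(q)})$, large and far apart.
The head of $q$ is a power of $\varphi(q)$ whose displacement has time within $B$ of $t_q$.
The tail is a power of $\psi(q)$ whose displacement has time within $B$ of $-t_q$.
Let $x(z)$ be large, $|y(z)|/x(z)$ small and $|t(z)|\leq1$.
Join the end of the head to the start of the tail as above.
This middle part has its times in $I_q=t_q+[-2B-1,2B+1]$, and these intervals are at least $10$ apart.

Let $q\neq q'$ have the same left type. Their heads have no name in common.
Under $z\mapsto\bar z$, the head of $q$ stays within $B$ of the line $\bbR\bar v_{\varphi(q)}$.
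The head of $q'$ ends at distance more than $3B$ from this line, because $|t_{q'}|$ is large.
If $x(z)$ is large enough and $|y(z)|/x(z)$ is small enough,
the image of the middle part for $q'$ stays within $B+1$ of its starting point
until its abscissa has passed that of all heads. This proves (R4) for heads. Tails are symmetric.

\emph{Rescaling.}
Choose $\kappa$ so that the hypothesis on $|y(z)|/x(z)$ implies the smallness just required.
This hypothesis is invariant under diagonal maps.
By (L2) there are units $\diag(u_1,u_2,u_3)$ with $u_2$ arbitrarily small and with $u_3$ in a fixed interval $[\gamma,c_0^2\gamma]$,
where $\gamma$ is so small that all the times above are brought into $[-\frac1{10},\frac1{10}]$.
Apply such a unit and put $R=u_1R_0$.
\end{proof}

\section{Exchanges of letters}
\label{sect:exch}

We now construct the substitution. The parameters are chosen in the following order.
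\begin{itemize}
\item Put $\delta=10^{-5}/|Q|$.
\item Take $R$ large in Proposition~\ref{prop:routes}, with $|y(v_q)|\leq\delta/(100n_0)$ for all $q$. Put $\rho=R/1000$.
\item Take $\eps>0$ small in terms of all the data that depend on $R$.
\item Using (L2), take a unit $M=\diag(\lambda,\mu,\beta)$ with $\kappa/(3c_0^4)\leq\lambda/\mu\leq\kappa/3$
and with $\mu$ small in terms of everything else.
\end{itemize}
The symbol $o(1)$ refers to $\mu\to0$, so it is negligible compared with $\eps$.

\subsection{The frame}

The subtiles will have the rough shape of the connected set
\[
\Sigma=\bigl([-4R,4R]\times\{0,-R\}\bigr)\cup\bigl(\{0\}\times[-2R,0]\bigr).
\]
Let $\mcS$ be a set of $O(R)$ generic points in the open $2\delta$-neighborhood of $\Sigma$
that meets every ball of radius $\delta'$ in this neighborhood. Here $\delta'$ is small and depends only on $\delta$.
Let $\mcS_0$ consist of those points of $\mcS$ that are within $\delta$ of $\Sigma$.
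For each of the five parallelograms $W=W(i),W_{2i}$ we then have
\begin{equation}
\label{eq:stops}
\Sigma+W\subset\mcS_0+W\qquad\text{and}\qquad\overline{\mcS_0+W}\subset\mcS+W.
\end{equation}
Moreover, the translates $s+W(i)$ have a connected overlap graph, both for $s\in\mcS_0$ and for $s\in\mcS$.

When two translates overlap, the two lines have common edges with bounded gaps in time, by (L3).
By changing lines at most $|\mcS|$ times, we get a constant $\Delta\geq10$ with this property:
\begin{itemize}
\item[(J)] two vertices on lines $P_s$, $s\in\mcS_0$, whose times differ by at least $\Delta-3$
are joined by a path made of edges of such lines; the same holds for $\mcS$.
\end{itemize}
Put $y_+=Y-y_3+\frac1{10}$. The \tdef{bars} are the open $\eps$-neighborhoods of the segments
\[
\{m\rho\}\times[y_+-\tfrac15,\,y_+],\qquad m\in\bbZ,\quad-10\leq m\leq2010.
\]
Define three connected open sets by
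\[
O(1)=\mcS+W(1),\quad O(2)=(\mcS+W(2))\cup(\text{bars}+\pi e_3),\quad O(3)=(\mcS+W(3))\cup\text{bars}.
\]
Let $y_-=-2R+O(1)$ be the infimum of the heights in $O(3)$.

\subsection{Wires and grounds}

\emph{Offsets.} By (L3) we can choose $o_q\in\Lambda$ with $|t(o_q)|\leq\gamma$ as follows.
Number the names other than $\Main$ by $m=1,\ldots,|Q|-1$, with $\Top$ last.
For the $m$-th name, $x(o_q)$ is within $\rho$ of $0$, and $y(o_q)$ is within $\delta$ of $Y-y_1+1000m\delta$.
For $\Main$, they are within $\rho$ of $-3R$ and within $\delta$ of $Y-y_1+100\delta$.

\emph{Wires.} For $1\leq j\leq k$ and $\tau\in\{0,1\}$ choose $a_{j,\tau}\in\Lambda$, again by (L3), with
\[
|x(a_{j,\tau})|\leq1,\qquad|t(a_{j,\tau})-\tfrac12|\leq\gamma/4,\qquad\mu\,y(a_{j,\tau})=(10j+\tau)\eps+o(1).
\]
Let $q$ have types $(\tau,\tau')$. The \tdef{wire} $(q,j)$ is a translated $(q,j)$-route
from $a_{j,\tau}$ to $M^{-1}v_q+a_{j,\tau'}$.
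It exists because $\eps<|y(v_q)|$ and $\lambda/\mu\leq\kappa/3$.
Its image under $h\pi$ is within $o(1)$ of the segment
\[
\ell_{q,j}=\bigl[\,(0,(10j+\tau)\eps),\ \pi v_q+(0,(10j+\tau')\eps)\,\bigr].
\]
Its image under $\pi$ is the graph of a piecewise linear function $\Gamma_{q,j}$,
which we extend to $\bbR$ by constants. Its slopes are at most $\delta/(100R)$ in absolute value.
The name $\Main$ occurs in no wire.

\emph{Grounds.} Let $\Pi_q$ be the thin parallelogram
\[
-10R\lambda<x<x(v_q)+10R\lambda,\qquad0<y-\frac{y(v_q)}{x(v_q)}\,x<(10k+10)\eps .
\]
For $0\leq j\leq k$ let $U_{q,j}$ be the set of points of $h^{-1}\Pi_q$ with
\begin{equation}
\label{eq:clear}
\Gamma_{q,j}(x)+50\delta-y_-<y<\Gamma_{q,j+1}(x)-50\delta-y_+ ,
\end{equation}
where an inequality involving $\Gamma_{q,0}$ or $\Gamma_{q,k+1}$ is omitted. We modify these regions in two ways.

If $q=\Inc$ or $\Dec$, let $\xi_q$ be the abscissa of the middle vertex of $\Top^{100}$ in $\omega(q,k)$.
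We remove from $U_{q,k}$ the points with $|x-\xi_q|\leq10R$. This is the \tdef{cut} of $q$.
It lies at abscissa $\lambda\xi_q=x(v_q)/2+o(1)$ after applying $h$.

Next, fix $\eta\in[200\delta,201\delta]$ such that neither of $(R/10,\pm\eta)$ is parallel to a nonzero vector of $\pi\Lambda$.
A \tdef{leash} is the open $\eps$-neighborhood of a segment of the following kind.
Every $q$ has a bottom leash. Its segment starts on the lower side of $\Pi_q$, at abscissa $x(v_q)/4$,
and has displacement $(R/10,-\eta)$.
The names $\Fil,\Seal,\Dec,\Inc$, and only these, have a top leash.
Its segment starts on the upper side of $\Pi_q$ and has displacement $(R/10,\eta)$.
It starts at abscissa $3x(v_q)/4$ for $\Inc$, and at $x(v_q)/4$ for the other three.
We add the image under $h^{-1}$ of the bottom leash to $U_{q,0}$, and that of the top leash to $U_{q,k}$.
Each $U_{q,j}$ is connected, unless it has a cut, in which case it has two components. Note that
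\begin{equation}
\label{eq:order}
\text{the top leash of $\Inc$ is to the right of its cut, and that of $\Dec$ is to the left.}
\end{equation}

Call \tdef{pieces} the left and right halves of each $\Pi_q$, the leashes and the bars.
Their number does not depend on $R$.
Give each piece its own closed subinterval of $[\frac1{10},\frac12]$, these being disjoint and independent of $R$.
A point $p\in\Lambda$ \emph{belongs} to a piece if $h\pi p$ lies in the piece and $t(p)$ lies in its interval.
A \tdef{ground point} of $(q,j)$ is a point $p$ with $\pi p\in U_{q,j}$ that belongs to one of the pieces of $q$.
A \tdef{bar point} is a point that belongs to a bar.
Since $R$ is large, (L3) gives:
\begin{itemize}
\item[(G)] every rectangle of size $\frac{\rho}{10}\times\delta$ in $U_{q,j}\cap h^{-1}\Pi_q$ contains the projection of a ground point,
and every point of $U_{q,j}$ is within $\rho$ of such a projection.
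\end{itemize}
Likewise, the projections of the bar points are $\rho$-dense in $h^{-1}(\text{bars})$.

\subsection{The substitution}

We attach lattice points, called \tdef{sites}, to the objects just defined:
\begin{itemize}
\item a site $o_q+M(p-o_r)$ of the first kind to each edge $(p,r)$ of each wire $(q,j)$;
\item a site $o_q+Mp$ of the second kind to each ground point $p$ of $q$;
\item a site $Mp$ of the second kind to each bar point $p$.
\end{itemize}

\begin{lemm}
\label{lemm:sites}
Sites of the same kind attached to different objects have times that differ by more than $\Delta$.
\end{lemm}

\begin{proof}
Let $\mcF$ be the finite set of $d\in\Lambda$ with $\|\pi d\|\leq20R$ and $|t(d)|\leq\Delta+1$.
No nonzero vector of $\pi\mcF$ is parallel to a leash or to a bar.
By (L1) and primitivity, $\pi d$ is parallel to $\pi v_q$ only if $d\in\bbZ v_q$.
Since $\eps$ is small, we obtain:
\begin{enumerate}[label=(\roman*)]
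\item no nonzero vector of $\pi\mcF$ is a difference of two points of one piece;
\item if $d\in\mcF$ and $\pi d$ is within $100k\eps$ of the line $\bbR\pi v_q$, then $d\in\bbZ v_q$.
\end{enumerate}
Write two sites as $o+M\tilde p$ and $o'+M\tilde p'$, as in their definition,
and suppose that their times differ by at most $\Delta$.
Then $d=M(\tilde p-\tilde p')$ is in $\mcF$, and $t(\tilde p)-t(\tilde p')=o(1)$.
For sites of the second kind, $\tilde p$ and $\tilde p'$ must belong to the same piece, and (i) gives $\tilde p=\tilde p'$.

Now let $\tilde p=p-o_r$ and $\tilde p'=p'-o_{r'}$ come from wires $(q,j)$ and $(q',j')$.
The points $h\pi\tilde p$ and $h\pi\tilde p'$ are within $o(1)$ of $\ell_{q,j}$ and $\ell_{q',j'}$.
Recall that $|x(o_r-o_{r'})|\leq2\rho$.

Suppose that $q=q'$. By (ii), $d\in\{0,\pm v_q\}$.
The origins of two edges of wires of $q$ have abscissae that differ by at most $x(v_q)/\lambda-R+2$.
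This excludes $d=\pm v_q$. So $d=0$.
Then $j=j'$, because the segments $\ell_{q,j}$ are disjoint, and $|x(p-p')|\leq2\rho<R$. The two edges are therefore equal.

Suppose that $q\neq q'$. By (R3) one of the edges, say $(p,r)$, lies in a head or in a tail.
Put $\iota=0$ in the first case and $\iota=1$ in the second, and let $\tau$ be the type of $q$ at that end. Then
\[
h\pi\tilde p'=\pi(\iota v_q-d)+(0,(10j+\tau)\eps)+o(1).
\]
By (ii), $\iota v_q-d=\iota'v_{q'}$ with $\iota'\in\{0,1\}$.
Comparing heights, we see that $j'=j$, and that $q'$ has type $\tau$ at the end $\iota'$.
Consider the positions relative to these ends,
\[
\hat p=p-\iota M^{-1}v_q-a_{j,\tau},\qquad\hat p'=p'-\iota'M^{-1}v_{q'}-a_{j,\tau}.
\]
They satisfy $\hat p-\hat p'=o_r-o_{r'}$.
We have $x(\hat p)\geq0$ if $\iota=0$ and $x(\hat p)\leq-R$ if $\iota=1$, and similarly for $\hat p'$.
Hence $\iota=\iota'$, and both edges are within $3n_0$ steps of that end.
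So $|y(o_r-o_{r'})|\leq\delta$, which forces $r=r'$ and $\hat p=\hat p'$. This contradicts (R4).
\end{proof}

By~\eqref{eq:stops}, each site attached to a bar point starts a factor $23$ of some line $P_s$ with $s\in\mcS_0$,
and each other site starts a factor $21$ of such a line. We call this the \emph{factor of the site}.
Choose disjoint closed intervals $I_s\subset[0.6,0.9]$ of length $0.1/|\mcS|$, for $s\in\mcS$.

The frame $\Sigma$ meets $-W(j)$ for each $j$. So the edge $(0,j)$ lies on a line $P_s$ with $s\in\mcS_0$.
Fix one line through $0$ with $s\in\mcS_0$, and let $(-e_{i_0},i_0)$ be its edge that ends at $0$.
Since $\pi Me_j=o(1)$, this line also contains the three edges $(Me_j-e_{i_0},i_0)$.
By (J) and Lemma~\ref{lemm:sites}, there are paths from $0$ to $Me_j$, for $j=1,2,3$,
that begin with the letter $j$, end with the letter $i_0$, and satisfy the following conditions.
\begin{itemize}
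\item The first two paths use only edges of lines $P_s$ with $s\in\mcS_0$.
The first one contains the factors of all the sites of the first kind.
\item The third path uses only edges of lines $P_s$ with $s\in\mcS$.
It contains the factors of all the sites of the second kind
and, for each $s\in\mcS$, all the edges of $P_s$ that start at a time in $\beta I_s$.
\end{itemize}
Now \emph{exchange the two letters} of the factor of each site: in the first path for the first kind,
and in the third path for the second kind. The resulting words are $\sigma(1),\sigma(2),\sigma(3)$.
They contain all three letters, since $Me_j$ has positive coordinates in the basis $(e_i)$.

An exchange $21\to12$ at $z$ creates the edges $(z,1)$ and $(z+e_1,2)$.
So~\eqref{eq:pix} gives
\begin{equation}
\label{eq:decomp}
\mcT(1)=B(1)\cup\bigcup_{q\in Q}(X_q+\pi o_q),\quad
\mcT(2)=B(2)\cup\bigcup_{q\in Q}\bigl(X_q+\pi(o_q+e_1)\bigr),\quad
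\mcT(3)=B(3),
\end{equation}
where the \tdef{gadget} $X_q$ is
\begin{equation}
\label{eq:gadget}
X_q=\bigcup_{p\text{ ground point of }q}h\bigl(\mcT(3)+\pi p\bigr)\ \cup
\bigcup_{(p,r)\text{ edge of a wire of }q}h\bigl(\mcT(1)+\pi(p-o_r)\bigr).
\end{equation}
The \tdef{body} $B(i)$ is the union of the remaining tiles of level $1$, including those created at bar points.
We write them as $h(\mcT(j)+\pi p)$ with $p\in E_{ij}$.
The bodies and the translated gadgets in~\eqref{eq:decomp} are the \tdef{parts} of the subtiles.

\begin{lemm}
\label{lemm:body}
The set $\pi E_{i3}$ is contained in $h^{-1}O(i)$ and is $\rho$-dense in it.
For $j=1,2$, the $10R$-neighborhood of $\pi E_{ij}$ is contained in $h^{-1}O(i)$.
\end{lemm}

\begin{proof}
The inclusions follow from the construction and from~\eqref{eq:stops}.
Density in the bars was noted above.
The parallelogram $h^{-1}(s+W(i))$ is large and has bounded eccentricity, because $\lambda/\mu$ is bounded above and below.
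So each of its points is within $\rho$ of every point of some rectangle that it contains, of area at least $cR^2$,
where $c>0$ does not depend on $R$.
The length of $I_s$ is at least a constant times $1/R$.
By (L3), there is $p\in\Lambda$ over this rectangle with $t(p)\in I_s$.
Then $(Mp,i)$ is an edge of $\sigma(3)$, so $p\in E_{i3}$.
\end{proof}

All subtiles lie in $[-5R,5R]^2$, so tiles of level $1$ have diameter $o(1)$. It follows that
\begin{equation}
\label{eq:bounds}
\mcT(3)\subset\{y_--\delta\leq y\leq y_++\delta\},\qquad
X_q\subset[-\delta,x(v_q)+\delta]\times[-205\delta,205\delta].
\end{equation}
The body $B(1)$ lies below the height $Y-y_1+3\delta$.
For $r\neq\Main$, every part of $\mcT(1)-\pi o_r$ other than $X_r$ thus lies either above the height $600\delta$ or below $-600\delta$.
We call these parts \tdef{spare}. If $r=\Top$, they all lie below.

\section{Nets and channels}
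\label{sect:nets}

We use a standard fact of plane topology:
a continuum that crosses a rectangle from left to right meets every continuum that crosses it from bottom to top.

\begin{lemm}
\label{lemm:skel}
The subtile $\mcT(3)$ contains a continuum $K$ with subcontinua $K_v$ and $K_h$ such that
\begin{itemize}
\item $K_v\subset\{|x|\leq\rho\}$, and $K_v$ reaches heights $\leq y_-+\delta$ and $\geq y_+-\delta$;
\item $K_h\subset\{|y+R|\leq\rho\}$, and $K_h$ reaches abscissae $\leq-R$ and $\geq R$.
\end{itemize}
Moreover, if every point of a connected set $C$ is within $\rho$ of a finite set $E$,
then the union of the sets $K+e$, over the $e\in E$ within $\rho$ of $C$, is connected.
\end{lemm}

\begin{proof}
Consider the family of all continua in the closed $\delta$-neighborhood of $O(3)$ that have two such subcontinua.
It is closed in the Hausdorff metric.
If $K$ is in this family and $\|z\|\leq R/2$, then $K_h$ meets $K_v+z$.
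The last assertion follows for every member of the family,
since the balls of radius $\rho$ around the points $e$ cover $C$.

The set $O(3)$ contains a path in $\{|x|\leq\rho/2\}$ from a height $\leq y_-+\delta/2$ to the height $y_+$.
It follows the vertical segment of $\Sigma$ and then the bar at abscissa $0$.
It also contains a path in $\{|y+R|\leq\rho/2\}$ from abscissa $-2R$ to abscissa $2R$.
In particular the family is nonempty, as it contains the neighborhood itself.
Apply the last assertion, with $E=\pi E_{33}$, to the images under $h^{-1}$ of $O(3)$ and of these two paths.
By Lemma~\ref{lemm:body}, this shows that the contraction $K\mapsto h(K+\pi E_{33})$ preserves the family.
Its fixed point belongs to the family and is contained in $\mcT(3)$.
\end{proof}

The \tdef{net} of $B(i)$ is $h(K+\pi E_{i3})$.
By Lemmas~\ref{lemm:body} and~\ref{lemm:skel} it is connected,
and it contains a continuum within Hausdorff distance $o(1)$ of any connected subset of $O(i)$.
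By (G), the same holds for the sets $h(K+\pi p)$, $p$ a ground point, and for each component of $hU_{q,j}$.
A \tdef{rung} is a continuum of width at least $10\rho$ and of height at most $1$.
Every body and every gadget contains a rung.

\subsection{Chains}

Fix a name $q$. For each address $u$ we define a path $c_u$ over $Q$, called a \tdef{chain}.
The chain $c_\varnothing$ is the single edge $(0,q)$.
The chain $c_{uj}$ is obtained from $c_u$ by replacing each edge $(p,r)$ by the wire $(r,j)$ translated by $M^{-1}p$.
By (R1), the types of consecutive edges agree, so these wires fit end to end.
For special $q$, the special names along $c_u$ spell $\theta_u(q)$; for other $q$ there are none.
The \tdef{support} of $c_u$ is the union of the \tdef{gadgets of the chain},
\[
|c_u|=\bigcup_{(p,r)\in c_u}h^{|u|}(X_r+\pi p).
\]
By (R2), if $u\neq\varnothing$, then all the special gadgets of $c_u$ lie within $\delta$ of the abscissa $x(v_q)/2$.

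In~\eqref{eq:gadget}, each tile of type $1$ consists of a gadget $h(X_r+\pi p)$ and of spare parts.
Let $G_{q,j}$ consist of the tiles at the ground points of $(q,j)$,
the spare parts of wire $j$ that lie above it, and the spare parts of wire $j+1$ that lie below it.
Let $G_j(c_u)$ be the union of the sets $h^{|u|}(G_{r,j}+\pi p)$ over the edges $(p,r)$ of $c_u$. Then
\begin{equation}
\label{eq:chain}
|c_u|=G_0(c_u)\cup|c_{u1}|\cup G_1(c_u)\cup\cdots\cup|c_{uk}|\cup G_k(c_u).
\end{equation}
The vertical line through a cut of $c_u$ misses $G_k(c_u)$.
Indeed, the ground points nearby were removed, and the nearby edges of $c_{uk}$ are named $\Top$,
so they have no spare part above them.
These lines divide $G_k(c_u)$ into \tdef{stretches}. For $j<k$ we regard $G_j(c_u)$ as a single stretch.
The net of a stretch is the union of the copies of $K$ at its ground points.

\begin{lemm}
\label{lemm:cross}
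\begin{enumerate}
\item The net of each stretch is connected.
\item In a spare part, the image of any rung meets the net of the stretch that contains this part.
\item The net of $G_0(c_{uj})$ meets the net of $G_{j-1}(c_u)$.
If a gadget of $c_{uj}$ has a top leash, then the net of the stretch of $G_k(c_{uj})$ containing this leash
meets the net of the stretch of $G_j(c_u)$ that lies over this gadget.
\end{enumerate}
\end{lemm}

\begin{proof}
The regions $U_{r,j}$ of two consecutive gadgets overlap,
since each $h^{-1}\Pi_r$ extends $10R$ beyond both ends. With Lemma~\ref{lemm:skel} this gives~(1).

For (2) and (3) we work in one gadget $X_r$ and apply $h^{-1}$.
The net of a leash contains a rung that follows the outer third of the leash.
So in both cases we have a rung $C$ that comes from an edge of the wire $(r,j)$,
and that lies at least $100\delta$ above, or at least $100\delta$ below, the graph of $\Gamma_{r,j}$.
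Its abscissae are within $6R$ of the origin of this edge.
If $C$ lies above, the edge is not named $\Top$, so it is at least $50R$ away from any cut above the wire.

Suppose that $C$ lies above, and let $y_0$ be its lowest height.
Take a rectangle of size $\frac\rho{10}\times\delta$ over the middle abscissa of $C$,
made of points with $y+y_-\in[y_0-16\delta,y_0-15\delta]$.
It satisfies~\eqref{eq:clear}, lies in $h^{-1}\Pi_r$ and avoids the cut.
By (G) it contains the projection of a ground point $p$.
The continuum $K_v+\pi p$ starts below $C$, ends above $C$, and stays within $2\rho$ of the middle abscissa of $C$.
So it meets $C$.
If $C$ lies below, we place the upper end of $K_v$ in the same way, $15\delta$ above the highest point of $C$.
\end{proof}

\begin{lemm}
\label{lemm:const}
Let $\chi$ be a coloring of $\mcT(i)$.
Then $\chi$ is constant on the body and on every stretch of every gadget.
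Each value that it takes on a part is taken on some rung of that part.
\end{lemm}

\begin{proof}
By uniform continuity, $\chi$ is constant on each tile of some level $n$.
We use induction on $n$, for all $i$ at once. The case $n=0$ is clear.
For $n\geq1$, the induction hypothesis applies to the restriction of $\chi$ to any tile of positive level.
So $\chi$ is constant on such a tile if it has type $3$.
If it has type $1$ or $2$, each value taken on one of its parts is taken on the image of a rung of that part.

In the body, the tiles of type $3$ meet the net, which is connected.
Let $C$ be a rung of $\mcT(j)+\pi p$, with $p\in E_{ij}$ and $j\in\{1,2\}$.
By Lemma~\ref{lemm:body} there is $p'\in E_{i3}$ such that $\pi p'$ is within $\rho$
of the point situated at distance $R$ above the center of $C$. Then $K_v+\pi p'$ meets $C$.
So $\chi$ is constant on the body.
By Lemma~\ref{lemm:cross}(1) and~(2), it is also constant on every stretch.

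Consider a gadget $X_q$. By~\eqref{eq:chain}, each of its points lies in a stretch or in a gadget of a chain $c_u$ with $|u|=n$.
On such a gadget $\chi$ is constant, and the gadget meets $G_0(c_u)$.
So each value of $\chi$ on $X_q$ is taken on a stretch. Choose one with $|u|$ minimal.
If it lay between two cuts, it would contain a top leash,
by~\eqref{eq:order} and because no $\Dec$ precedes an $\Inc$.
By Lemma~\ref{lemm:cross}(3), it would then meet a stretch of the parent chain, contrary to minimality.
So it reaches an end of its chain.
All cuts lie near the abscissa $x(v_q)/2$, so the net of this stretch is a rung.
\end{proof}

\subsection{Colorings of the Rauzy fractal}

From now on all chains are those of $\Main$.
We identify $X_\Main$ with its copy $X$ in $\mcT(2)$.
For an input $w$, the chain $c_w$ has no cut.
So a coloring $\chi$ of $\mcT$ takes a single value $\chi_+(w)$ on $G_k(c_w)$
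and a single value $\chi_-(w)$ on $G_{k-1}(c_w)$. Put
\[
\Jump(\chi)=\{w:\chi_+(w)\neq\chi_-(w)\}.
\]

\begin{prop}
\label{prop:jump}
The set $\Jump(\chi)$ is a finite subset of $\mcZ$. It is empty only if $\chi$ is constant.
\end{prop}

\begin{proof}
Call a chain \emph{monochrome} if $\chi$ is constant on its support.
If $|u|$ is large, then $\chi$ is constant on each gadget of $c_u$, and all these gadgets meet $G_0(c_u)$.
So $c_u$ is monochrome, and $\Jump(\chi)$ is finite. By Lemma~\ref{lemm:cross}(3):
\begin{itemize}
\item[($*$)] if $c_{uj}$ is monochrome and has a top leash,
then its color is that of $G_{j-1}(c_u)$ and that of a stretch of $G_j(c_u)$.
\end{itemize}
By ($*$) and downward induction on $|u|$, all chains with special word $\Seal\,\Seal$ are monochrome.

\emph{The counter.}
Fix an input $w$, put $f=f(w)$ and $g=g(w)$, and consider the chains $c^{n}=c_{wk^n}$, $n\geq1$, described by~\eqref{eq:words}.
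For $j<k$, the chain $c_{wk^nj}$ has special word $\Seal\,\Seal$.
By ($*$), the first $2k-1$ sets in the decomposition~\eqref{eq:chain} of $|c^n|$ have one color.
The bottom leashes join $G_0(c^n)$ to $G_{k-1}(c^{n-1})$, where $c^0=c_w$.
So this color is $\chi_-(w)$ for all $n\geq1$. In particular, $c^n$ has the color $\chi_-(w)$ for large $n$.

For $n\geq1$ the chain $c^n$ has $f+g$ cuts.
Let $s(n,m)$, $0\leq m\leq f+g$, be the colors of the stretches of $G_k(c^n)$, from left to right.
Put $s(0,m)=\chi_+(w)$ for all $m$.
The top leashes of the two gadgets $\Seal$ of $c^{n+1}$ give
$s(n+1,0)=s(n,0)$ and $s(n+1,f+g)=s(n,f+g)$ for $n\geq1$. Hence
\begin{equation}
\label{eq:ends}
s(n,0)=s(n,f+g)=\chi_-(w)\qquad(n\geq1).
\end{equation}
For $n\geq1$, the $m$-th gadget $\Inc$ or $\Dec$ of $c^{n+1}$ lies in the $m$-th one of $c^n$.
By the definition of $\omega(\Inc,k)$ and $\omega(\Dec,k)$,
it is to the left of the cut of its parent for $\Inc$, and to the right for $\Dec$.
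With~\eqref{eq:order}, its top leash gives the following relations, which also hold for $n=0$:
\[
s(n,m-1)=s(n+1,m)\quad(m\leq f),\qquad s(n+1,m-1)=s(n,m)\quad(m>f).
\]
Put $d(m)=\min(m,2f-m)$. The relations say that $s(\nu+d(m),m)$ does not change with $m$
as long as the first argument remains nonnegative.
Starting from any stretch and decreasing $m$, we reach either $m=0$ or a first argument equal to $0$.
So each $s(n,m)$ equals $\chi_-(w)$ or $\chi_+(w)$.
In particular, if $w\notin\Jump(\chi)$, then $c^1$ is monochrome, with the color of its two neighboring grounds.

If $f>g$, the choice $\nu=0$ gives $s(0,0)=s(f-g,f+g)$.
If $f<g$, the choice $\nu=g-f$ gives $s(g-f,0)=s(0,f+g)$.
In both cases $\chi_+(w)=\chi_-(w)$ by~\eqref{eq:ends}. Thus $\Jump(\chi)\subset\mcZ$.

\emph{No jump.}
Suppose that $\Jump(\chi)$ is empty.
For an input $w$ and $j<k$, the chain $c_{wj}$ contains $\Fil$, which has a top leash.
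By ($*$) and downward induction, every $c_w$ is monochrome. So $\chi$ is constant on $X$.

The open sets $O(i)$ overlap, so the nets of the three bodies meet, and the bodies have one color.
The gadgets of $\mcT(1)$ lie in $[-\frac72R,\frac72R]\times[Y-y_1-\frac1{20},Y-y_1+\frac1{20}]$,
and $O(2)$ contains $[-\frac72R,\frac72R]\times[Y-\frac32,Y)$.
So the net of $B(2)$ contains a nearly vertical continuum that crosses any given rung of these gadgets.
The gadgets of $\mcT(2)$ other than $X$ lie in $[-2\rho,2R+2\rho]\times[Y,Y+\frac1{20}]$.
Each of their rungs is crossed by the net of $B(2)$ along a translated bar.
By Lemma~\ref{lemm:const}, all these gadgets have the color of the bodies.
Finally, the bottom leash of $X$ contains a rung between the heights $Y-\frac1{20}$ and $Y-10\delta$,
which meets the net of $B(2)$ as well. So $\chi$ is constant.
\end{proof}

It remains to produce the jumps.
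Let $\Gamma_u$ be the piecewise linear function with graph $h^{|u|}\pi(c_u)$, extended by constants, and put $n=|u|$.
After applying $h^{-n}$, its slopes are at most $\delta/(100R)$.
So the following bounds, which hold inside each gadget by construction,
by~\eqref{eq:clear} and by~\eqref{eq:bounds}, remain valid across the junctions of a chain.
\begin{enumerate}[label=(C\arabic*)]
\item $(10j-1)\eps\mu^n\leq\Gamma_{uj}-\Gamma_u\leq(10j+2)\eps\mu^n$.
\item $|c_u|$ is within vertical distance $210\delta\mu^n$ of $\Gamma_u$,
and within $2\delta\mu^n$ apart from the tiles in the leashes of its own gadgets.
\item $G_j(c_u)$ lies above $\Gamma_{uj}+40\delta\mu^{n+1}$ if $j\geq1$,
and below $\Gamma_{u(j+1)}-40\delta\mu^{n+1}$ if $j<k$.
\end{enumerate}
Let $\mcB_u$ be the band $|y-\Gamma_u(x)|\leq30\delta\mu^n$, and let $L_u\subset\mcB_u$ be the graph of $\Gamma_u+20\delta\mu^n$.
The bands $\mcB_{u1},\ldots,\mcB_{uk}$ are disjoint, lie in $\mcB_u$, and are ordered from bottom to top.
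In~\eqref{eq:chain}, the sets written before $|c_{uj}|$ lie below $\mcB_{uj}$, and those written after it lie above.
By induction, $X\cap\mcB_u\subset|c_u|$. We deduce two facts.
\begin{enumerate}[label=(W\arabic*)]
\item $L_u$ meets $X$ only in top leashes of gadgets of $c_u$.
\item At a cut of $c_u$, the vertical segment between $L_{uk}$ and $L_u$ misses $X$.
\end{enumerate}
The first follows from (C2). For the second, the segment lies in $\mcB_u$ and above $L_{uk}$.
So it could only meet $G_k(c_u)$ or a top leash of $c_{uk}$.
It misses the former because it is at a cut, and the latter because $\Top$ has no top leash.

\begin{prop}
\label{prop:channel}
There is a decreasing family $(V_w)_{w\in\mcZ}$ of clopen subsets of $\mcT$ such that $\Jump(\mathbf 1_{V_w})=\{w\}$.
\end{prop}

\begin{proof}
Let $f(w)=g(w)=f$, and write $L^n=L_{wk^n}$ and $c^n=c_{wk^n}$.
For $1\leq m\leq f$, let $\xi_m$ and $\xi_m'$ be the abscissae of the $m$-th cut of $c^m$ counted from the left and from the right.
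Thus $\xi_1<\cdots<\xi_f<\xi_f'<\cdots<\xi_1'$.
Consider the curve that follows $L^1$ from $-\infty$, descends vertically from $L^m$ to $L^{m+1}$ at each $\xi_m$,
climbs back from $L^{m+1}$ to $L^m$ at each $\xi_m'$, and follows $L^1$ to $+\infty$.
If $f=0$, it is just $L^1$.

This curve misses $X$. For the vertical segments this is (W2). For the other portions we use (W1).
Since $\Gate$ has no top leash, all the top leashes of $c^1$ lie between $\xi_1$ and $\xi_1'$, by~\eqref{eq:order}.
For $m\geq1$, the first $\Seal$ and the first $m$ gadgets $\Inc$ of $c^{m+1}$ lie to the left of $\xi_m$.
Symmetrically, the last $m$ gadgets $\Dec$ and the last $\Seal$ lie to the right of $\xi_m'$.
If $m<f$, the remaining top leashes of $c^{m+1}$ lie between $\xi_{m+1}$ and $\xi_{m+1}'$, again by~\eqref{eq:order}.
So the curve meets none of them.

Let $V_w$ be the part of $X$ above the curve. It is clopen in $X$.
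As a subset of $\mcT$, it lies in $\{x<-R/2,\ y>Y+90\delta\}$.
By~\eqref{eq:decomp}, no other part of any subtile meets this region. So $V_w$ is clopen in $\mcT$.

The curve lies in $\mcB_{wk}$, and these bands are ordered lexicographically. So the family is decreasing.
The band $\mcB_{wk}$ separates $G_{k-1}(c_w)$ from $G_k(c_w)$, so $w$ is a jump.
If $w'$ is a proper prefix of $w$, both $G_{k-1}(c_{w'})$ and $G_k(c_{w'})$ lie above this band.
Any other input $w'\neq w$ branches off from $wk$, and then $|c_{w'}|$ lies on one side of the band.
So there is no other jump.
\end{proof}

\section{Main results}
\label{sect:main}

\begin{theo}
\label{theo:main}
For a topological space $\mathcal X$, the following are equivalent.
\begin{enumerate}
\item $\mathcal X$ is homeomorphic to the component space of the Rauzy fractal of a primitive unimodular Pisot substitution.
\item $\mathcal X$ is homeomorphic to the component space of the planar Rauzy fractal
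of a $3$-letter primitive irreducible unimodular Pisot substitution with pure discrete spectrum.
\item $\mathcal X$ is a computable Stone space.
\end{enumerate}
Moreover, a substitution as in \textup{(2)} can be computed from a program deciding a tree $\Theta$ with $\mathcal X\cong[\Theta]$.
\end{theo}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Proposition~\ref{prop:upper}.
Given $\Theta$, let $\sigma$ be the substitution of Section~\ref{sect:exch}.
It is non-periodic, because it is irreducible. Each $\sigma(j)$ begins with $j$ and ends with $i_0$.
So Barge's theorem gives pure discrete spectrum.

The map $\Jump$ sends sums of colorings to symmetric differences.
By Propositions~\ref{prop:jump} and~\ref{prop:channel}, every coloring $\chi$ of $\mcT$
differs by a constant from $\sum_{w\in\Jump(\chi)}\mathbf 1_{V_w}$.
So the clopen algebra of $\mcT$ is generated by the decreasing family $(V_w)_{w\in\mcZ}$.
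These sets are distinct, nonempty and proper, because their jump sets are distinct and nonempty.
A Boolean algebra generated by such a family is determined by the ordered set of indices:
the atoms of the subalgebra generated by finitely many members are their successive differences and the two end pieces.
By Lemma~\ref{lemm:code}, $\mcT$ and $[\Theta]$ have isomorphic clopen algebras, and Stone duality gives~(2).

The construction is effective. The lattice and the constants in (L2) and (L3) are fixed once and for all.
All the real parameters can be taken algebraic.
Each requirement that a parameter be large or small amounts to finitely many explicit inequalities
involving the data chosen before it, so a sufficient threshold can be computed.
The units, lattice points, routes and paths are then found by search.
The set $\mcT$ itself is never used in these choices.
\end{proof}

\begin{theo}
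\label{theo:undec}
No algorithm decides whether the Rauzy fractal of a given $3$-letter primitive irreducible unimodular Pisot substitution is connected.
The problem is $\Pi^0_1$-complete.
It remains undecidable for substitutions with pure discrete spectrum whose Rauzy fractal has at most two components.
\end{theo}

\begin{proof}
Given a Turing machine, let $\Theta$ consist of the words $0^n$ and, if the machine halts at step $m$, of the words $0^m10^n$.
This tree is decidable, uniformly in the machine.
It has one path if the machine runs forever, and two paths otherwise. Apply Theorem~\ref{theo:main}.
Disconnectedness is semi-decidable by the proof of Proposition~\ref{prop:upper}.
\end{proof}

There is no conflict with the algorithm of~\cite{ST09}, since $\mcT(1)$ is disconnected in all our examples.

\begin{coro}
\begin{enumerate}
\item If \textup{ZFC} is consistent, there is a $3$-letter irreducible unimodular Pisot substitution
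whose Rauzy fractal is connected, but not provably so in \textup{ZFC}.
\item There is a $3$-letter irreducible unimodular Pisot substitution whose Rauzy fractal is connected but not locally connected.
\end{enumerate}
\end{coro}

\begin{proof}
(1) Disconnectedness has a finite certificate. So, by consistency, a provably connected Rauzy fractal is connected.
The provably connected ones can be enumerated. By Theorem~\ref{theo:undec}, the connected ones cannot.

(2) Apply the construction to a tree with one path.
In the coordinates of $X_\Main$, no chain has a top leash or a cut in the strip $R/10<x<R/5$.
So the curves $L_{k^n}$ miss $X$ in this strip, by (W1).
Choose $z_n\in G_k(c_{k^n})$ of abscissa $R/7$.
By (C2) and (C3), it lies below $L_{k^n}$ and above $L_{k^{n+1}}$.
An accumulation point $z$ of $(z_n)$ lies below all these curves.
So no connected subset of $X$ inside the strip contains both $z$ and some $z_n$.
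Since $\mcT$ coincides with $X$ near $z$, it is not locally connected at $z$.
\end{proof}

\section{Conclusion}

Three letters and one cubic field are enough to produce every component space that a Rauzy fractal can have,
in any dimension and on any alphabet.
Our substitutions are extremely long, and their contraction $h$ has two real eigenvalues.
We used this through (L2) and (L3), and we do not know whether Theorem~\ref{theo:undec}
holds when the incidence matrix is a power of the Tribonacci matrix.

Our nets are built by letting tiles cross, and we made no attempt to control the loops that this creates.
So the method does not describe fundamental groups,
and in particular it does not answer the question of~\cite{JLL14} on uncountable ones.
It is natural to ask whether triviality or countability of the fundamental group
is also undecidable for planar Rauzy fractals with disconnected subtiles.
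Another question is whether local connectedness is decidable.

\begin{thebibliography}{BEIR07}
\small
\bibitem[AI01]{AI01} P.~Arnoux and S.~Ito, \emph{Pisot substitutions and Rauzy fractals}, Bull. Belg. Math. Soc. Simon Stevin \textbf{8} (2001).
\bibitem[Bar16]{Bar16} M.~Barge, \emph{Pure discrete spectrum for a class of one-dimensional substitution tiling systems}, Discrete Contin. Dyn. Syst. \textbf{36} (2016); arXiv:1403.7826.
\bibitem[BEIR07]{BEIR07} V.~Berth\'e, H.~Ei, S.~Ito and H.~Rao, \emph{On substitution invariant Sturmian words: an application of Rauzy fractals}, RAIRO Theor. Inform. Appl. \textbf{41} (2007).
\bibitem[BGM24]{BGM24} M.~Baake, A.~Gorodetski and J.~Maz\'a\v{c}, \emph{A naturally appearing family of Cantorvals}, arXiv:2401.05372.
\bibitem[BJS14]{BJS14} V.~Berth\'e, T.~Jolivet and A.~Siegel, \emph{Connectedness of fractals associated with Arnoux--Rauzy substitutions}, RAIRO Theor. Inform. Appl. \textbf{48} (2014).
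\bibitem[Can03]{Can03} V.~Canterini, \emph{Connectedness of geometric representation of substitutions of Pisot type}, Bull. Belg. Math. Soc. Simon Stevin \textbf{10} (2003).
\bibitem[CS03]{CS03} A.~Clark and L.~Sadun, \emph{When size matters: subshifts and their related tiling spaces}, Ergodic Theory Dynam. Systems \textbf{23} (2003).
\bibitem[Dub93]{Dub93} S.~Dube, \emph{Undecidable problems in fractal geometry}, Complex Systems \textbf{7} (1993).
\bibitem[EIR06]{EIR06} H.~Ei, S.~Ito and H.~Rao, \emph{Atomic surfaces, tilings and coincidences II. Reducible case}, Ann. Inst. Fourier \textbf{56} (2006).
\bibitem[Har67]{Har67} J.~Hartmanis, \emph{Context-free languages and Turing machine computations}, Proc. Sympos. Appl. Math. \textbf{19} (1967).
\bibitem[Hat85]{Hat85} M.~Hata, \emph{On the structure of self-similar sets}, Japan J. Appl. Math. \textbf{2} (1985).
\bibitem[HKS20]{HKS20} M.~Hoyrup, T.~Kihara and V.~Selivanov, \emph{Degree spectra of homeomorphism types of compact Polish spaces}, arXiv:2004.06872.
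\bibitem[HMN20]{HMN20} M.~Harrison-Trainor, A.~Melnikov and K.~M.~Ng, \emph{Computability of Polish spaces up to homeomorphism}, J. Symb. Log. \textbf{85} (2020).
\bibitem[JK14]{JK14} T.~Jolivet and J.~Kari, \emph{Undecidable properties of self-affine sets and multi-tape automata}, arXiv:1401.0705.
\bibitem[JLL14]{JLL14} T.~Jolivet, B.~Loridant and J.~Luo, \emph{Rauzy fractals with countable fundamental group}, arXiv:1312.7829.
\bibitem[LAT04]{LAT04} J.~Luo, S.~Akiyama and J.~M.~Thuswaldner, \emph{On the boundary connectedness of connected tiles}, Math. Proc. Cambridge Philos. Soc. \textbf{137} (2004).
\bibitem[Pat70]{Pat70} M.~S.~Paterson, \emph{Unsolvability in $3\times3$ matrices}, Stud. Appl. Math. \textbf{49} (1970).
\bibitem[Rau82]{Rau82} G.~Rauzy, \emph{Nombres alg\'ebriques et substitutions}, Bull. Soc. Math. France \textbf{110} (1982).
\bibitem[ST09]{ST09} A.~Siegel and J.~M.~Thuswaldner, \emph{Topological properties of Rauzy fractals}, M\'em. Soc. Math. Fr. \textbf{118} (2009).
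\bibitem[SW02]{SW02} V.~F.~Sirvent and Y.~Wang, \emph{Self-affine tiling via substitution dynamical systems and Rauzy fractals}, Pacific J. Math. \textbf{206} (2002).
\end{thebibliography}

\end{document}
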